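\documentclass[11pt]{amsart}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Lagrangian tori and exotic contact structures on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The Liouville form $\lambda_0=\frac12\sum (x_j\,dy_j-y_j\,dx_j)$ of $\C^n$
restricts to a contact form on the unit sphere $S^{2n-1}$, whose kernel is the
standard contact structure~$\xi_{st}$. A contact structure on $S^{2n-1}$ is
{\it exotic} if no diffeomorphism of the sphere carries it to~$\xi_{st}$.
All contact structures below are cooriented.

An {\it almost contact structure} on a $(2n-1)$-manifold is given by a
$1$-form $\alpha$ and a $2$-form $\omega$ for which $\alpha\wedge\omega^{n-1}$
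is a volume form. Up to homotopy, this is the same as a reduction of the
structure group to $\mathrm{U}_{n-1}\times 1$. A contact form $\alpha$
provides the pair $(\alpha ,d\alpha )$, and a contact structure on $S^{2n-1}$
is {\it homotopically trivial} if it can be joined to $\xi_{st}$ through
almost contact structures.

This note gives a short proof of the following theorem of Ding and
Geiges~\cite{dige04}.

\begin{thm}
\label{thm:sphere}
For every $n\geq 2$ there is a contact structure on the standard sphere
$S^{2n-1}$ which is homotopically trivial and exotic.
\end{thm}

The original proof has four parts: Bennequin~\cite{benn83} treated~$S^3$,
Eliashberg~\cite{elia91} the dimensions $4k+1$, Geiges~\cite{geig97} the
dimensions $7$ and $8k+3$, and Ding and Geiges the remaining ones. Above
dimension three it relies on the existence theorem for Stein structures, on the
Eliashberg--Floer--McDuff theorem about fillings of~$\xi_{st}$, and on the
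obstruction theory of highly connected almost complex manifolds.

Other proofs have become available since. From dimension five on, one can take
the boundary of a contractible Stein domain with non-zero symplectic cohomology
\cite{sesm05,mcle09,abse10}. In all dimensions one can combine
Niederkr\"uger's non-fillability theorem~\cite{nied06} with the generalised
Lutz twist of Etnyre and Pancholi~\cite{etpa11}, or with the $h$-principle of
Borman, Eliashberg and Murphy~\cite{bem15}. Each of these routes needs both a
substantial construction and a theorem about holomorphic curves.

The construction given here needs only calculus and the standard neighbourhood
theorems. We change the contact form by an explicit formula on a subset
$D^{2n-3}\times T^2$ of the sphere, and we write down the homotopy
to~$\xi_{st}$. The one non-elementary ingredient, for $S^3$ as for all other
spheres, is Viterbo's theorem~\cite{vite90} that a Lagrangian torus in $\C^n$
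carries a loop of positive action and positive Maslov index. The symplectisation
of the new structure contains a family of Lagrangian tori whose action class
makes a full turn in a plane. If the structure were standard, their Maslov
class would be a fixed vector in that plane, and one of the tori would
contradict Viterbo's theorem. No surgery, $h$-principle, filling or
characteristic number is involved.

The modification is local, so the same argument proves more.

\begin{thm}
\label{thm:local}
Let $(M,\xi )$ be a contact manifold of dimension $2n-1\geq 3$, and let
$O\subset M$ be open and non-empty. There is a homotopy of almost contact
structures, compactly supported in~$O$, from $\xi$ to a contact structure
$\xi'$ such that $(O,\xi')$ has no contact embedding into
$(S^{2n-1},\xi_{st})$.
\end{thm}

This statement, too, is known from \cite{etpa11} or \cite{bem15} together
with~\cite{nied06}; what is offered here is the proof. It borrows several
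ideas. The $T^2$-invariant contact forms we use are those of Lutz~\cite{lutz79}
and Bourgeois~\cite{bour02}. The closest earlier construction is that of
Bowden, Gironella, Moreno and Zhou~\cite{bgmz22}, who turn Bourgeois structures
on $S^{2n-3}\times T^2$ into homotopically trivial contact spheres by surgery,
and show with symplectic cohomology that these are not fillable. Our homotopy
is a cut-off version of the one that splits the almost contact structure of a
Bourgeois form, see \cite{giro20} and \cite[Remark~2.2]{bgmz22}. For $n=2$ our
modification is the classical full Lutz twist along a torus. The idea of
recognising an exotic structure by a Lagrangian submanifold that cannot exist
in $\C^n$ is due to Gromov~\cite{grom85}.

\section{Contact forms on $S^{2n-3}\times T^2$}
Put $m=n-1\geq 1$. Let $S$ be the unit sphere in $\C^m$ and $\beta$ the
restriction of $\lambda_0$ to~$S$. The Reeb vector of $\beta$ at $z\in S$
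is~$2iz$. On $T^2=\C /2\pi (\Z +i\Z )$ we use the coordinate
$w=\theta_1+i\theta_2$. With a smooth function $f=u+iv\colon S\to\C$ we
associate the $1$-form
\[ \alpha_f=\beta +\operatorname{Re}(f\,dw)
           =\beta +u\,d\theta_1-v\,d\theta_2\]
on $S\times T^2$, and the real function
\[ D(f)=(u\,dv-v\,du)(2iz)+\sum_{j=1}^{m-1}(du\wedge dv)(e_j,ie_j)\]
on~$S$, where $e_1,\ldots ,e_{m-1}$ is any unitary basis of
$\ker\beta_z=z^{\perp}$. Observe that $D(f)$ depends only on the $1$-jet
of~$f$, and does so continuously.

\begin{lem}
\label{lem:formula}
(a) For every real function $k$ on $S$,
\[ \alpha_f\wedge (d\alpha_f+k\,d\theta_1\wedge d\theta_2)^m=
m\,\bigl( D(f)+k\bigr)\,\beta\wedge (d\beta )^{m-1}\wedge
d\theta_1\wedge d\theta_2.\]
In particular, $\alpha_f$ is a contact form if $D(f)>0$.

(b) Suppose that $f$ agrees near $z\in S$ with a homogeneous complex polynomial
$P\colon\C^m\to\C$, and that $dP_z\neq 0$. Then $D(f)>0$ at~$z$.
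\end{lem}

\begin{proof}
(a) On expanding the left-hand side we obtain the product of
$m\,d\theta_1\wedge d\theta_2$ with
\[ (u\,dv-v\,du+k\beta )\wedge (d\beta )^{m-1}
+(m-1)\,\beta\wedge (d\beta )^{m-2}\wedge du\wedge dv,\]
the last term being absent for $m=1$. On the basis
$2iz,e_1,ie_1,\ldots ,e_{m-1},ie_{m-1}$ of $T_zS$ this form has the value
$(m-1)!\,(D(f)+k)$, and $\beta\wedge (d\beta )^{m-1}$ has the value $(m-1)!$.

(b) If $P$ has degree~$q$, Euler's identity $dP_z(z)=qP(z)$ gives
\[ D(f)(z)=\frac{2}{q}\,|dP_z(z)|^2+\sum_{j=1}^{m-1}|dP_z(e_j)|^2>0.\qedhere\]
\end{proof}

Thus $\alpha_{z_1}$ is a contact form. We are going to compare it with a second
contact form~$\alpha_f$. For $m\geq 2$, set
\[ P=(m-1)^{(m-1)/2}\,z_1\cdots z_m,\qquad
C=\{ z\in S\colon |z_1|=\ldots =|z_m|\} .\]
Let $N_j\in S$ be the point whose $j$th coordinate is zero and whose other
coordinates equal $1/\sqrt{m-1}$. The constant in $P$ is chosen so that $P-z_j$
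and its differential vanish at~$N_j$.

\begin{lem}
\label{lem:function}
For $m\geq 2$ there is a function $f\colon S\to\C$ with $D(f)>0$ which is
invariant under permutations of the coordinates, equals $P$ near~$C$, and
equals $z_1$ near~$N_1$.
\end{lem}

\begin{proof}
The differential of $P$ vanishes exactly where at least two coordinates are
zero. Choose a permutation invariant function $\chi\colon S\to [0,1]$ that
equals $1$ on an open neighbourhood $V$ of the set of these points and vanishes
near $C\cup\{ N_1,\ldots ,N_m\}$. Put
\[ g=P+\varepsilon\chi\cdot (z_1^m+\ldots +z_m^m).\]
On the compact set $S\setminus V$ we have $D(P)>0$ by
Lemma~\ref{lem:formula}(b), and hence $D(g)>0$ for small $\varepsilon >0$.
On $V$ the function $g$ agrees with the homogeneous polynomial
$P+\varepsilon\sum z_j^m$. Applying $z_j\,\partial /\partial z_j$, we see that
a critical point of this polynomial satisfies $P+m\varepsilon z_j^m=0$ for
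all~$j$, so its coordinates have equal absolute values. Since $V$ is disjoint
from~$C$, Lemma~\ref{lem:formula}(b) gives $D(g)>0$ on $V$ as well.

Now let $\psi$ be a smooth function equal to $1$ near $0$ and to $0$ on
$[1,\infty )$, and put
\[ f=g-\sum_{j=1}^m\psi\bigl( |z-N_j|/\delta\bigr)\,(P-z_j).\]
The sum is permutation invariant. Its $C^1$-norm is $O(\delta )$, because
$P-z_j$ vanishes to second order at~$N_j$. So $f$ has all the required
properties for small $\delta >0$.
\end{proof}

For the rest of the note we fix a function $f$ and a closed ball $B\subset S$
as follows.
\begin{itemize}
\item[(i)] For $m\geq 2$, take $f$ from Lemma~\ref{lem:function}. Let $B$ be
the complement of an open round ball about $N_1$, so small that
$C\subset\Int B$ and $f=z_1$ near its closure.
\item[(ii)] For $m=1$, let $B$ be a closed arc in the quarter circle
$\{ x_1>0>y_1\}$. Let $f\colon S\to S$ be a smooth orientation preserving
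double covering that equals the identity outside a compact subset of $\Int B$.
\end{itemize}
In both cases $D(f)>0$, and $f-z_1$ is supported in $\Int B$.

\begin{lem}
\label{lem:embed}
There is a coorientation preserving contact embedding of
$(B\times T^2,\ker\alpha_{z_1})$ into $(S^{2n-1},\xi_{st})$.
\end{lem}

\begin{proof}
Complex conjugation reverses the coorientation of $\xi_{st}$, so any contact
embedding will do. Take $w+\frac{i}{2}\overline{z}_1$ as the new torus
coordinate $\theta_1+i\theta_2$. Then $\alpha_{z_1}$ becomes the restriction to
$S\times T^2$ of the form
\[ \lambda =x_1\,d\theta_1-y_1\,d\theta_2
+\frac12\sum_{j\geq 2}(x_j\,dy_j-y_j\,dx_j)\]
on $\C^m\times T^2$. For $m=1$ the desired embedding is
\[ (z_1,\theta_1,\theta_2)\longmapsto\frac{1}{\sqrt{x_1-y_1}}
\bigl(\sqrt{x_1}\,e^{i\theta_1},\sqrt{-y_1}\,e^{i\theta_2}\bigr) .\]

Let $m\geq 2$. After a unitary change of the coordinates $z_2,\ldots ,z_m$ we
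have $N_1=(0,\ldots ,0,-1)$. Write $z_m=x+iy$ and $\kappa =1+|z_1|^2$. The
vector fields
\begin{align*}
Z&=x_1\partial_{x_1}+y_1\partial_{y_1}
   +\frac12\sum_{j\geq 2}(x_j\partial_{x_j}+y_j\partial_{y_j}),\\
Y&=x_1\partial_{\theta_1}-y_1\partial_{\theta_2}
   +\sum_{j\geq 2}(x_j\partial_{y_j}-y_j\partial_{x_j})
\end{align*}
satisfy $i_Zd\lambda =\lambda$ and $i_Yd\lambda =-\frac12\,d|z|^2$, and along
$S\times T^2$ we have $Z(|z|^2)=2\lambda (Y)=\kappa$. It follows that
\[ X=\partial_x-\frac{1}{\kappa}\,(2xZ+yY)\]
is tangent to $S\times T^2$, and that on this hypersurface
\[ \lambda (X)=-y,\qquad i_Xd\lambda =dy-\frac{2x}{\kappa}\,\lambda ,\qquad
dx(X)=1+\frac{y^2-x^2}{\kappa}\geq 1-x^2.\]
By the first two identities and Cartan's formula, $X$ is a contact vector
field. By the inequality, its flow moves the compact set
$B\times T^2\subset\{ x>-1\}$ into any given neighbourhood of the $2$-torus
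$\{ x=1\}$.

This torus is isotropic, and the coordinates $z_2,\ldots ,z_{m-1}$ trivialise
its conformal symplectic normal bundle. The $2$-torus
\[ \{ |z_1|=|z_2|=|z_3|,\;\; z_1z_2z_3>0,\;\; z_4=\ldots =z_n=0\}
\subset S^{2n-1}\]
is isotropic too, and its conformal symplectic normal bundle is trivialised by
$z_4,\ldots ,z_n$. In contact manifolds of equal dimension, diffeomorphic
closed isotropic submanifolds with trivial conformal symplectic normal bundles
have contactomorphic neighbourhoods \cite[Thm.~2.5.8]{geig08}. Composing the
flow with such a contactomorphism gives the embedding.
\end{proof}

\begin{rem}
The flow of $X$ is an explicit instance of the familiar contraction of a
contact open book, minus the core of one page, towards the core of the opposite
page, cf.~\cite{giro02}.
\end{rem}

\section{Lagrangian tori}
A Lagrangian submanifold $L\subset\C^n$ has an action class
$[\lambda_0|_L]\in H^1(L;\R )$ and a Maslov class $\mu\in H^1(L;\Z )$. We use
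the following result of Viterbo~\cite{vite90}, whose proof is variational and
makes no use of holomorphic curves. (He also bounds the index by $n+1$, which
we do not need. For a sharper theorem see~\cite{cimo18}.)

\begin{thm}[Viterbo]
\label{thm:viterbo}
On every embedded Lagrangian torus in $\C^n$ there is a loop $\gamma$ with
$\int_{\gamma}\lambda_0>0$ and $\mu (\gamma )>0$.
\end{thm}

It shows that Lemma~\ref{lem:embed} fails when $z_1$ is replaced by~$f$.

\begin{prop}
\label{prop:noembed}
There is no contact embedding of $(\Int B\times T^2,\ker\alpha_f)$ into
$(S^{2n-1},\xi_{st})$.
\end{prop}

\begin{proof}
There is a smooth family of $(m-1)$-tori $Q_s\subset\Int B$, with $s$ in an
interval of length~$2\pi$, and a constant $r>0$ such that
\[ \beta |_{TQ_s}=0\qquad\mbox{and}\qquad f|_{Q_s}=re^{is}.\]
Indeed, for $m\geq 2$ the form $\beta$ restricts to $\frac{1}{2m}\,d\arg P$
on~$C$, so we may take
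\[ Q_s=\{ z\in C\colon\arg P(z)=s\} =e^{is/m}Q_0.\]
For $m=1$ we take single points, which is possible because $\arg f$ increases
by more than $2\pi$ along~$B$.

Let $W=(\R\times S\times T^2,d(e^t\alpha_f))$ be the symplectisation. On the
$n$-torus $L_s=\{ 0\}\times Q_s\times T^2$ the form $e^t\alpha_f$ restricts to
\begin{equation}
\label{eqn:action}
r\,(\cos s\,d\theta_1-\sin s\,d\theta_2).
\end{equation}
This is a closed form, so $L_s$ is Lagrangian in~$W$.

Suppose that $\varphi$ is a contact embedding as in the statement. After
composing with complex conjugation if necessary, we have
$\varphi^*\lambda_0=h\alpha_f$ with $h>0$. Then
\[ \Phi (t,p)=\sqrt{e^t/h(p)}\;\varphi (p)\]
embeds $\R\times\Int B\times T^2$ into $\C^n$, and
$\Phi^*\lambda_0=e^t\alpha_f$. So the $\Phi (L_s)$ form a smooth family of
embedded Lagrangian tori in $\C^n$, with action classes given
by~(\ref{eqn:action}). Their Maslov class $\mu$, being integral, does not
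depend on~$s$.

We claim that $\mu$ vanishes on $H_1(Q_s)$. This is clear for $m=1$, so let
$m\geq 2$. A loop in $Q_s$ bounds a disc in $S=\{ 0\}\times S\times\{ 0\}$,
which has a Maslov index as a disc in $W$ with boundary on~$L_s$. Since $S$ is
$2$-connected, this index does not depend on the disc, and it defines a
homomorphism $\nu\colon H_1(Q_s)\to\Z$. We may choose the disc in the ball
$\Int B$ and apply~$\Phi$, so $\nu$ is the restriction of~$\mu$. On the other
hand, permutations of $z_1,\ldots ,z_m$ preserve $\beta$ and~$f$. They
therefore act on $W$ by symplectomorphisms preserving $S$ and~$L_s$, and they
leave $\nu$ invariant. But
\[ H_1(Q_s)=\{ (k_1,\ldots ,k_m)\in\Z^m\colon k_1+\ldots +k_m=0\}
\subset H_1(C)=\Z^m\]
is generated by the differences of two standard basis vectors, and each such
difference is sent to its negative by a transposition. Hence $\nu =0$, as
claimed.

It follows that $\mu =[b_1\,d\theta_1+b_2\,d\theta_2]$ with constants $b_1,b_2$
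independent of~$s$. Choose $s$ and $c\geq 0$ such that
$(b_1,b_2)=-cr\,(\cos s,-\sin s)$. By~(\ref{eqn:action}), every loop $\gamma$
on $\Phi (L_s)$ then satisfies
\[ \mu (\gamma )=-c\int_{\gamma}\lambda_0.\]
This contradicts Theorem~\ref{thm:viterbo}.
\end{proof}

\section{Proof of Theorems \ref{thm:sphere} and \ref{thm:local}}
We begin with Theorem~\ref{thm:local}. The complement of a point in
$(S^{2n-1},\xi_{st})$ is the standard contact $\R^{2n-1}$
\cite[Prop.~2.1.8]{geig08}, and contact dilations shrink any compact subset of
that space into a given Darboux chart. By Lemma~\ref{lem:embed} we may
therefore regard $B\times T^2$ as a subset of~$O$, and choose a contact form
$\alpha$ for $\xi$ which equals $\alpha_{z_1}$ there. Let $\xi'$ be the kernel
of the contact form that equals $\alpha_f$ on $B\times T^2$ and $\alpha$
elsewhere. By Proposition~\ref{prop:noembed}, $(O,\xi')$ does not embed into
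the standard sphere.

It remains to join $\xi$ to~$\xi'$. Put $f_{\tau}=(1-\tau )z_1+\tau f$ for
$\tau\in [0,1]$, and choose $K_0>0$ with $D(f_{\tau})+K_0>0$ for all~$\tau$.
Let $\rho\colon S\to [0,1]$ be supported in $\Int B$ and equal to $1$ on the
support of $f-z_1$. The pairs
\[ \bigl(\alpha_{f_{\tau}},\;
d\alpha_{f_{\tau}}+K\rho\,d\theta_1\wedge d\theta_2\bigr)\]
on $B\times T^2$ extend over $M$ by $(\alpha ,d\alpha )$. By
Lemma~\ref{lem:formula}(a), such a pair is an almost contact structure if
$D(f_{\tau})+K\rho >0$. This holds for $\tau\in\{ 0,1\}$ and all $K\geq 0$. It
also holds for $K=K_0$ and all~$\tau$, since $D(f_{\tau})=D(z_1)>0$ outside the
support of $f-z_1$. So the required homotopy is obtained by moving $(\tau ,K)$
along the three segments
\[ (0,0)\longrightarrow (0,K_0)\longrightarrow (1,K_0)\longrightarrow (1,0).\]
This proves Theorem~\ref{thm:local}. Theorem~\ref{thm:sphere} is the case
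$O=M=S^{2n-1}$, $\xi =\xi_{st}$.\qed

\vspace{2mm}

Two further results of the method of~\cite{dige04}, neither of them part of
Theorem~\ref{thm:sphere}, are not recovered here. First, the examples obtained
there in dimensions above three come with symplectic fillings; we make no such
claim for ours. Second, that method also produces contact structures in
non-trivial homotopy classes. Our modification never changes the class. It does
show, by Theorem~\ref{thm:local}, that every homotopy class of almost contact
structures on $S^{2n-1}$ which contains a contact structure also contains an
exotic one.

\end{document}
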